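\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{fact}{Fact}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\NAH}{\texttt{NA-Hutch++}}
\DeclareMathOperator{\tr}{tr}

\title{Optimal Sketching for Trace Estimation, One Vector at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The trace of a positive semidefinite matrix can be estimated from matrix-vector products that
are all chosen in advance. Jiang, Pham, Woodruff and Zhang proved that the \NAH{} algorithm
achieves relative error $\eps$ and failure probability $\delta$ with
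$O(\sqrt{\log(1/\delta)}/\eps+\log(1/\delta))$ products, and that this is optimal up to a
$\log\log(1/\delta)$ factor. We give short proofs of both results. For the upper bound, we show
that the usual variance calculation extends to all moments of order up to a constant fraction of
the number of queries. It only requires following one fixed vector through each sketch, and it
uses no subspace embedding, approximate matrix product, singular value estimate or concentration
inequality. The same calculation shows that $O(\log(1/\delta)/\log\log(1/\delta))$ products
suffice for fixed $\eps$, which closes the remaining gap in that regime. For the lower bound, we
obtain both terms by translating a single inverse Wishart distribution.
\end{abstract}

\tableofcontents

\section{Introduction}

Log-determinants, triangle counts and spectral densities can all be expressed as traces of
matrices that are expensive to form but cheap to apply to a vector. In the \emph{matrix-vector
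product model}, an algorithm learns about a positive semidefinite (PSD) matrix
$A\in\R^{n\times n}$ only by choosing vectors $q$ and receiving $Aq$. It must return a number in
$(1\pm\eps)\tr(A)$ with probability at least $1-\delta$, using as few queries as it can. The
algorithm is \emph{non-adaptive}, or a \emph{sketch}, if it chooses every query before seeing any
answer. Such algorithms can be run in parallel or in one pass over a stream. Throughout, we write
$L=\log(1/\delta)$.

Hutchinson's method~\cite{Hut90} averages $g^TAg$ over random vectors $g$, and $O(L/\eps^2)$
queries suffice for it~\cite{AT11,RA15}. Meyer, Musco, Musco and Woodruff~\cite{MMMW21} reduced
the dependence on $\eps$ to $1/\eps$ by first subtracting a low-rank approximation of $A$. Their
non-adaptive method is \NAH{} (\textbf{Algorithm}~\ref{alg}), for which they proved a bound of
$O(L/\eps)$ queries.

\begin{algorithm}[h]
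\caption{\NAH{}~\cite{MMMW21}, with Gaussian queries as in~\cite{JPWZ21}}
\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{Input:} Query access to a PSD matrix $A\in\R^{n\times n}$, and a budget of $m$
queries.
\STATE Split the budget into integers $s=c_1m$, $r=c_2m$, $\ell=c_3m$, where $c_1,c_2,c_3>0$ are
constants with $c_1<c_2$ and $c_1+c_2+c_3=1$.
\STATE Draw independent Gaussian matrices $S\in\R^{n\times s}$, $R\in\R^{n\times r}$,
$G\in\R^{n\times\ell}$. Query $AS$, $AR$, $AG$.
\STATE Let $\tA=(AR)(S^TAR)^\dagger(AS)^T$, kept in factored form.
\RETURN $t=\tr(\tA)+\frac1\ell\tr\big(G^T(A-\tA)G\big)$.
\end{algorithmic}
\end{algorithm}

Jiang, Pham, Woodruff and Zhang~\cite{JPWZ21} showed that this algorithm in fact needs only
$O(\sqrt L/\eps+L)$ queries, and that every sketch needs $\Omega(\sqrt L/\eps+L/\log L)$. Their
upper bound combines a subspace embedding, a high-probability approximate matrix product lemma, a
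regression lemma built on these two, and a tail bound for Hutchinson's method. Their lower bound
uses two constructions, one for each term. The purpose of this paper is to prove both theorems
with much less.

\subsection{Our Contributions}

\textbf{Simplifying the Upper Bound.}
We prove the main theorem of~\cite{JPWZ21} for the same algorithm and every admissible choice of
$c_1,c_2,c_3$.

\begin{theorem}[Restatement of Theorem~\ref{thm:upper}]
For every PSD matrix $A$, \NAH{} with $m=O(\sqrt L/\eps+L)$ queries returns
$t\in(1\pm\eps)\tr(A)$ with probability at least $1-\delta$. The additive term $L$ can be replaced
by $L/\log(e+\eps^2L)$.
\end{theorem}

Earlier high-probability analyses show that a sketch behaves well on a whole subspace at once.
We avoid this step. The residual $A-\tA$ is the spectral tail of $A$ multiplied on each side by
a random projection, and a squared Frobenius norm is a sum over columns. By the triangle
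inequality, it is enough to bound the moments of a projection applied to \emph{one fixed vector}.
The squared length of the result has an explicit law, namely one plus a ratio of two $\chi^2$
variables. Hutchinson's estimator reduces to one vector in the same way. We obtain
\[
\big(\E|t-\tr(A)|^p\big)^{1/p}=O\big(\sqrt p/m\big)\cdot\tr(A)
\]
for all even $p$ up to a constant fraction of $m$, and one application of Markov's inequality
finishes the proof. There are no bad events to exclude and no union bounds. The only
distributional formulas we import are the moments of a $\chi^2$ variable.

\textbf{Lower Bound.}
We also reprove the lower bound of~\cite{JPWZ21}.

\begin{theorem}[Restatement of Theorem~\ref{thm:lower}]
Let $\eps$ be bounded away from $1$. A non-adaptive algorithm that returns $t\in(1\pm\eps)\tr(A)$
with probability at least $1-\delta$ on every PSD matrix $A$ makes
$\Omega(\sqrt L/\eps+L/\log L)$ queries.
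\end{theorem}

We draw $A$ from an inverse Wishart distribution and add a PSD matrix that annihilates the
queries. This raises the trace and leaves the answers exactly as they were. Spreading the added
trace over many directions gives the first term, and placing it in one direction gives the second.
All inputs are PSD by construction, and neither argument requires $\eps$ to be small.

\subsection{Related Work}

\textbf{Table}~\ref{tab} lists the known bounds. Persson, Cortinovis and Kressner~\cite{PCK22}
proved the $O(\sqrt L/\eps+L)$ bound for a different sketch, Nystr\"om++. The shortest earlier
route we know to a bound of this kind combines the tail bounds of Halko, Martinsson and
Tropp~\cite{HMT11} with the Hanson--Wright inequality; see~\cite[Remark 13.7]{Epp25} for the
adaptive case. For \NAH{} one must also analyze a sketched regression problem. That route, like the
subspace injection approach of~\cite{CEMT25}, rests on the smallest singular value of a random
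matrix.

\begin{table}[h]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
\multicolumn{4}{|c|}{\textbf{Upper Bounds}}\\ \hline
Work & Queries & Algorithm & Type\\ \hline
\cite{AT11,RA15} & $O(L/\eps^2)$ & Hutchinson & non-adaptive\\ \hline
\cite{MMMW21} & $O(\sqrt L/\eps+L)$ & \texttt{Hutch++} & adaptive\\ \hline
\cite{MMMW21} & $O(L/\eps)$ & \NAH & non-adaptive\\ \hline
\cite{PCK22} & $O(\sqrt L/\eps+L)$ & Nystr\"om++ & non-adaptive\\ \hline
\cite{JPWZ21} & $O(\sqrt L/\eps+L)$ & \NAH & non-adaptive\\ \hline
\textbf{This Work} & $O(\sqrt L/\eps+L/\log(e+\eps^2L))$ & \NAH & non-adaptive\\ \hline
\multicolumn{4}{|c|}{\textbf{Lower Bounds}}\\ \hline
Work & Queries & Hard Input & Type\\ \hline
\cite{MMMW21} & $\Omega(1/\eps)$ & spiked covariance & non-adaptive\\ \hline
\cite{JPWZ21} & $\Omega(\sqrt L/\eps+L/\log L)$ & Wigner, spiked Wigner & non-adaptive\\ \hline
\textbf{This Work} & $\Omega(\sqrt L/\eps+L/\log L)$ & inverse Wishart & non-adaptive\\ \hline
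\end{tabular}
\caption{Query complexity of estimating the trace of a PSD matrix, with $L=\log(1/\delta)$.}
\label{tab}
\end{table}

The ingredients of our upper bound have precedents. Balancing the rank against the number of
Hutchinson queries, and the inequality $\|A-A_k\|_F\le\tr(A)/\sqrt k$, come from~\cite{MMMW21}.
Clarkson and Woodruff~\cite{CW09} analyzed $\tA$ through two regression problems, and the form with
two oblique projections follows Nakatsukasa~\cite{Nak20}. The one-vector law is Hotelling's $T^2$
distribution~\cite{Hot31}; Ahfock, Astle and Richardson~\cite{AAR21} derived the corresponding law
for sketched least squares. The decoupling step in Lemma~\ref{lem:hutch} is standard~\cite{dlPG99}.
Mean-square versions of Lemma~\ref{lem:proj} and Theorem~\ref{thm:lra} appear
in~\cite{HMT11,TYUC17,BP20,EW26}.

Closest in method are Kressner and Lam~\cite{KL23}, who derive tail bounds for low-rank
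approximation from higher moments and the triangle inequality. They apply that inequality entry by
entry. For the randomized SVD this costs a factor $\sqrt{1+k}$ at rank $k$, which here would cancel
the whole gain from the low-rank step. Working column by column, with the exact law, costs only a
constant. Matti, He, Kressner and Lam~\cite{MHKL25} analyze Nystr\"om++ by moments, using moments of
spectral norms of Gaussian matrices. To our knowledge, an additive term smaller than $L$ has not
been noted before.

On the lower bound side, Wishart matrices are used in~\cite{BHSW20,CDLLN23,MA23}. In particular,
\cite{CDLLN23} studies estimating $\tr(W^{-1})$ from products with $W$, whereas our queries are to
$W^{-1}$ itself. Adaptive lower bounds that depend on $\delta$ are given in~\cite{WZZ22}. Our change
of measure is the usual two-point argument, and the idea of a rank-one perturbation for the second
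term is from~\cite{JPWZ21}.

\section{Problem Setting}

\textbf{Notation.}
A \emph{Gaussian} matrix or vector has independent $\mathcal N(0,1)$ entries. Its law is unchanged
by multiplication with a fixed orthogonal matrix. We write $\|\cdot\|$ for the Euclidean norm,
$\|\cdot\|_F$ for the Frobenius norm and $\dagger$ for the pseudoinverse. A PSD matrix $A$ has
eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, and $A_k$ is its truncation to the $k$ largest.
Hutchinson's estimator is $H_\ell(M)=\frac1\ell\tr(G^TMG)$, with $G\in\R^{n\times\ell}$ Gaussian.
Logarithms are natural, and \emph{$p$ always denotes a positive even integer}. The upper bound uses
two elementary facts.

\begin{fact}[Gaussian and $\chi^2$ Moments]\label{fact:moments}
If $\gamma\sim\mathcal N(0,1)$, then $\E\gamma^p=1\cdot3\cdots(p-1)\le p^{p/2}$. If
$\xi\sim\chi^2_d$, then
\[
\E\xi^{p/2}=d(d+2)\cdots(d+p-2)\le(d+p)^{p/2},\qquad
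\E\xi^{-p/2}=\frac1{(d-2)(d-4)\cdots(d-p)}\le(d-p)^{-p/2},
\]
where the second formula requires $d>p$.
\end{fact}

\begin{fact}[One Vector Suffices]\label{fact:column}
Let $T$ be a random matrix with $\E\|Tx\|^p\le K^p$ for each fixed unit vector $x$. Then
$\E\|TB\|_F^p\le K^p\|B\|_F^p$ for each fixed matrix $B$.
\end{fact}

Fact~\ref{fact:column} is the triangle inequality for the norm $(\E|\cdot|^{p/2})^{2/p}$, applied
to the sum $\|TB\|_F^2=\sum_j\|Tb_j\|^2$ over the columns $b_j$ of $B$. The terms of the sum need not
be independent.

\section{A Simple Analysis of \NAH}

This section states the upper bound and its three steps. The proofs are in
Appendix~\ref{app:upper}.

\begin{theorem}\label{thm:upper}
Let $A$ be PSD, $\eps\in(0,1)$ and $\delta\in(0,\frac12)$. There is a constant $C_0$, depending only
on $c_1,c_2,c_3$, such that if $m\ge C_0(\sqrt L/\eps+L)$, then the output of \NAH{} satisfies
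$|t-\tr(A)|\le\eps\tr(A)$ with probability at least $1-\delta$. The same holds under the weaker
condition $m\ge C_0\big(\sqrt L/\eps+L/\log(e+\eps^2L)\big)$.
\end{theorem}

The error $t-\tr(A)$ is the error of Hutchinson's estimator on $A-\tA$. The first step bounds it in
terms of the Frobenius norm.

\begin{lemma}[Moments of Hutchinson's Estimator]\label{lem:hutch}
For every fixed $M\in\R^{n\times n}$,
\[
\E|H_\ell(M)-\tr(M)|^p\le\Big(\frac{4p(\ell+p)}{\ell^2}\Big)^{p/2}\|M\|_F^p .
\]
\end{lemma}

The second step takes the place of both the subspace embedding and the approximate matrix product
in~\cite{JPWZ21}.

\begin{lemma}[Moments of a Sketched Projection]\label{lem:proj}
Let $U\in\R^{n\times d}$ be fixed with orthonormal columns, let $\Omega\in\R^{n\times w}$ be Gaussian
with $w>d+p$, and put $\Pi=U(\Omega^TU)^\dagger\Omega^T$. Then $\Pi U=U$ almost surely, and for every
fixed $B$ with $n$ rows,
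\[
\E\|(I-\Pi)B\|_F^p\le\Big(\frac{w}{w-d-p}\Big)^{p/2}\|B\|_F^p .
\]
\end{lemma}

The moment order $p$ enters this bound in the same way as the dimension $d$. This explains why rank
$k$ and failure probability $\delta$ cost $O(k+L)$ queries rather than $O(kL)$. The third step writes
the residual as $(I-\Pi_R)(A-A_k)(I-\Pi_S)^T$ and applies the lemma on each side.

\begin{theorem}[Low-Rank Approximation]\label{thm:lra}
If $s>k+p$ and $r>s+p$, then
\[
\E\|A-\tA\|_F^p\le\Big(\frac r{r-s-p}\cdot\frac s{s-k-p}\Big)^{p/2}\|A-A_k\|_F^p .
\]
\end{theorem}

With $p\approx L$, Markov's inequality turns this into the low-rank approximation theorem
of~\cite[Theorem 3.5]{JPWZ21}. We use the moment bound directly. Taking $k\approx s/4$ and combining
it with Lemma~\ref{lem:hutch} gives Theorem~\ref{thm:upper}.

\section{Lower Bounds}

We now show that the number of queries cannot be reduced much further. The proofs are in
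Appendix~\ref{app:lower}.

\begin{theorem}[Lower Bound for Non-Adaptive Queries]\label{thm:lower}
Let $\eps\in(0,1)$, $\delta\in(0,\frac1{16}]$ and $n\ge2m\ge2$. Suppose a randomized algorithm makes
$m$ non-adaptive queries and, on every PSD matrix $A\in\R^{n\times n}$, returns
$t\in(1\pm\eps)\tr(A)$ with probability at least $1-\delta$. Then
\[
m\ge\frac{(1-\eps)\sqrt L}{512\,\eps}
\qquad\text{and}\qquad
m\ge\frac{L}{16\log\big(1+40L/(1-\eps)\big)} .
\]
In particular, $m=\Omega(\sqrt L/\eps+L/\log L)$ when $\eps$ is bounded away from $1$.
\end{theorem}

A larger constant $\delta<\frac12$ reduces to this case by taking the median of a constant number of
runs. Some dependence on $1-\eps$ is necessary, and it is also present in the constants
of~\cite{JPWZ21}.\footnote{Let $\tr(A)=1$ and $\eta=\sqrt{1-\eps}$, and output $t=\eta\,g^TAg$ for one
Gaussian vector $g$. By Markov's inequality, $\Pr[t>1]\le\eta$ and
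$\Pr[t<\eta^2]\le e\,\E e^{-g^TAg/\eta}=e\prod_i(1+2\lambda_i/\eta)^{-1/2}\le e\sqrt{\eta/2}$. So for
any $\delta$, one query suffices once $\eps$ is close enough to $1$.} Both bounds come from the
following input.

\begin{definition}[Hard Distribution]\label{def:hard}
Let $n=2m$ and $N=2n+1$. Let $W=XX^T$ with $X\in\R^{n\times N}$ Gaussian. Write $\mu$ for the law of
$A=W^{-1}$ and $f$ for its density. For a PSD matrix $\Gamma$, the \emph{cost} of the shift $\Gamma$ is
\[
D(\Gamma)=\E\log\frac{f(A)}{f(A+\Gamma)} .
\]
\end{definition}

The choice of $N$ makes $\E\tr(A)=1$. A shift of trace $\tau=8\eps/(1-\eps)$ is therefore usually
large enough to turn a correct answer into a wrong one.

\begin{lemma}[Invisible Shifts]\label{lem:shift}
Consider a deterministic algorithm that sees only $AQ$, for a fixed matrix $Q$. If $\Gamma$ is PSD with
$\Gamma Q=0$ and $\tr(\Gamma)=\tau$, then the algorithm fails on $A\sim\mu$ with probability at least
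$\frac14e^{-2D(\Gamma)}$.
\end{lemma}

At least $m$ directions are orthogonal to the $m$ queries. We may use $m$ of them or just one.

\subsection{Case 1: A Shift of Rank $m$}

When the trace is spread evenly, the part of the cost that is linear in $\Gamma$ has mean zero. What
remains is quadratic in $\tau m$, which gives the term $\sqrt L/\eps$.

\begin{lemma}\label{lem:flat}
If $\Gamma=(\tau/m)P$ for an orthogonal projection $P$ of rank $m$, then $D(\Gamma)\le1000\,\tau^2m^2$.
\end{lemma}

\subsection{Case 2: A Shift of Rank One}

The density $f$ decays only polynomially along a single direction. This gives the term $L/\log L$.

\begin{lemma}\label{lem:spike}
If $\Gamma=\tau uu^T$ for a unit vector $u$, then $D(\Gamma)\le4m\log(1+5\tau m)$.
\end{lemma}

\section{Conclusion}

The high-probability guarantee for \NAH{} follows from the same three steps as its variance bound,
once each step is reduced to a single vector. For $\eps\le\frac12$, Theorems~\ref{thm:upper}
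and~\ref{thm:lower} show that the non-adaptive query complexity is $\Theta(\sqrt L/\eps+L/\log L)$ when
$\eps\le L^{-1/2}$, and also when $\eps\ge L^{-1/2+\eta}$ for any fixed $\eta>0$. Between these ranges
our bounds can still differ by a factor of up to $O(\log L)$, and we leave that gap open.

\begin{thebibliography}{99}\small

\bibitem{AAR21} D.~Ahfock, W.~J. Astle and S.~Richardson. Statistical properties of sketching
algorithms. \emph{Biometrika}, 2021. arXiv:1706.03665.

\bibitem{And03} T.~W. Anderson. \emph{An Introduction to Multivariate Statistical Analysis}. Third
edition, Wiley, 2003.

\bibitem{AT11} H.~Avron and S.~Toledo. Randomized algorithms for estimating the trace of an implicit
symmetric positive semi-definite matrix. \emph{J. ACM}, 2011.

\bibitem{BP20} B.~Bartan and M.~Pilanci. Distributed sketching methods for privacy preserving
regression. arXiv:2002.06538, 2020.

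\bibitem{BHSW20} M.~Braverman, E.~Hazan, M.~Simchowitz and B.~Woodworth. The gradient complexity of
linear regression. \emph{COLT}, 2020.

\bibitem{CEMT25} C.~Cama\~no, E.~N. Epperly, R.~A. Meyer and J.~A. Tropp. Faster linear algebra
algorithms with structured random matrices. arXiv:2508.21189, 2025.

\bibitem{CDLLN23} S.~Chewi, J.~de Dios Pont, J.~Li, C.~Lu and S.~Narayanan. Query lower bounds for
log-concave sampling. arXiv:2304.02599, 2023.

\bibitem{CW09} K.~L. Clarkson and D.~P. Woodruff. Numerical linear algebra in the streaming model.
\emph{STOC}, 2009.

\bibitem{dlPG99} V.~H. de la Pe\~na and E.~Gin\'e. \emph{Decoupling: From Dependence to Independence}.
Springer, 1999.

\bibitem{Epp25} E.~N. Epperly. Make the most of what you have: Resource-efficient randomized algorithms
for matrix computations. arXiv:2512.15929, 2025.

\bibitem{EW26} E.~N. Epperly and R.~J. Webber. Sharp analysis of sketched least squares and randomized
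low-rank approximation. arXiv:2605.19096, 2026.

\bibitem{HMT11} N.~Halko, P.-G. Martinsson and J.~A. Tropp. Finding structure with randomness.
\emph{SIAM Review}, 2011.

\bibitem{Hot31} H.~Hotelling. The generalization of Student's ratio. \emph{Ann. Math. Statist.}, 1931.

\bibitem{Hut90} M.~F. Hutchinson. A stochastic estimator of the trace of the influence matrix for
Laplacian smoothing splines. \emph{Comm. Statist. Simulation Comput.}, 1990.

\bibitem{JPWZ21} S.~Jiang, H.~Pham, D.~P. Woodruff and Q.~Zhang. Optimal sketching for trace estimation.
\emph{NeurIPS}, 2021. arXiv:2111.00664.

\bibitem{KL23} D.~Kressner and H.~Y. Lam. Randomized low-rank approximation of parameter-dependent
matrices. arXiv:2302.12761, 2023.

\bibitem{MHKL25} F.~Matti, H.~He, D.~Kressner and H.~Y. Lam. Stochastic trace estimation for
parameter-dependent matrices applied to spectral density approximation. arXiv:2502.18626, 2025.

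\bibitem{MA23} R.~A. Meyer and H.~Avron. Hutchinson's estimator is bad at Kronecker-trace-estimation.
arXiv:2309.04952, 2023.

\bibitem{MMMW21} R.~A. Meyer, C.~Musco, C.~Musco and D.~P. Woodruff. Hutch++: Optimal stochastic trace
estimation. \emph{SOSA}, 2021. arXiv:2010.09649.

\bibitem{Nak20} Y.~Nakatsukasa. Fast and stable randomized low-rank matrix approximation.
arXiv:2009.11392, 2020.

\bibitem{PCK22} D.~Persson, A.~Cortinovis and D.~Kressner. Improved variants of the Hutch++ algorithm for
trace estimation. \emph{SIAM J. Matrix Anal. Appl.}, 2022. arXiv:2109.10659.

\bibitem{RA15} F.~Roosta-Khorasani and U.~Ascher. Improved bounds on sample size for implicit matrix trace
estimators. \emph{Found. Comput. Math.}, 2015.

\bibitem{TYUC17} J.~A. Tropp, A.~Yurtsever, M.~Udell and V.~Cevher. Practical sketching algorithms for
low-rank matrix approximation. \emph{SIAM J. Matrix Anal. Appl.}, 2017.

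\bibitem{WZZ22} D.~P. Woodruff, F.~Zhang and Q.~Zhang. Optimal query complexities for dynamic trace
estimation. \emph{NeurIPS}, 2022. arXiv:2209.15219.

\end{thebibliography}

\appendix

\section{Basic Facts about Wishart Matrices and KL Divergence}

These textbook facts are used only in the lower bound.

\begin{fact}[Inverse Wishart Law {\cite[Section 7.7]{And03}}]\label{fact:iw}
Let $W=XX^T$ with $X\in\R^{n\times N}$ Gaussian and $N>n+1$. Then $A=W^{-1}$ has mean $I/(N-n-1)$. Its
density vanishes outside the positive definite cone, and inside the cone it is
\[
f(A)\propto\det(A)^{-\kappa}\,e^{-\tr(A^{-1})/2},\qquad\kappa=\tfrac12(N+n+1).
\]
\end{fact}

\begin{fact}[Wishart Moments]\label{fact:wick}
In the same setting, Wick's formula gives $\E W=NI$, $\E W^2=N(N+n+1)I=2\kappa NI$, and
\[
\E W^3=N(N^2+3Nn+n^2+3N+3n+4)\,I\preceq15N^3I .
\]
\end{fact}

\begin{fact}[Data Processing]\label{fact:kl}
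For probability measures $\mu,\nu$ and an event $\mathcal B$,
\[
D_{KL}(\mu\,\|\,\nu)\ge\mu(\mathcal B)\log\frac{\mu(\mathcal B)}{\nu(\mathcal B)}
+\mu(\mathcal B^c)\log\frac{\mu(\mathcal B^c)}{\nu(\mathcal B^c)}
\ge\mu(\mathcal B)\log\frac1{\nu(\mathcal B)}-\log2 .
\]
\end{fact}

\section{A Simple Analysis of \NAH}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:hutch}]
Replacing $M$ by its symmetric part preserves the error and does not increase $\|M\|_F$, so let $M$ be
symmetric. Let $G'$ be an independent copy of $G$. Then $X=(G+G')/\sqrt2$ and $Y=(G-G')/\sqrt2$ are
independent Gaussian matrices, and
\[
\tr(G^TMG)-\tr(G'^TMG')=2\tr(X^TMY).
\]
Given $G$, the left side has mean $\ell\,(H_\ell(M)-\tr(M))$. Given $X$, the variable $\tr(X^TMY)$ is
centered normal with variance $\|X^TM\|_F^2$. By Jensen's inequality and Fact~\ref{fact:moments},
\[
\E|H_\ell(M)-\tr(M)|^p\le(2/\ell)^p\,p^{p/2}\,\E\|X^TM\|_F^p .
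\]
For a unit vector $x$ we have $\|X^Tx\|^2\sim\chi^2_\ell$. So Facts~\ref{fact:moments}
and~\ref{fact:column} give $\E\|X^TM\|_F^p\le(\ell+p)^{p/2}\|M\|_F^p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:proj}]
If $d=0$, then $\Pi=0$ and the claim is trivial. Otherwise $F=\Omega^TU$ is a $w\times d$ Gaussian
matrix. It has full column rank almost surely, so $\Pi U=U$. By Fact~\ref{fact:column} it suffices to
bound $\E\|(I-\Pi)x\|^p$ for a unit vector $x$. Since $I-\Pi$ annihilates the range of $U$, we may assume
$x\perp U$. Then $z=\Omega^Tx$ is a Gaussian vector independent of $F$, and
\[
\|(I-\Pi)x\|^2=\|x-UF^\dagger z\|^2=1+\|F^\dagger z\|^2 .
\]
Given $F$, the vector $F^\dagger z$ is centered normal with covariance $(F^TF)^{-1}$. So, with
$g\in\R^d$ an independent Gaussian vector,
\[
\|F^\dagger z\|^2\;\overset{\text{law}}=\;g^T(F^TF)^{-1}g
\;\overset{\text{law}}=\;\|g\|^2\,\big[(F^TF)^{-1}\big]_{11}.
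\]
For the second equality, condition on $g$ and rotate it onto the first axis, which does not change the
law of $F$. The entry $[(F^TF)^{-1}]_{11}$ is the inverse squared distance from the first column of $F$
to the span of the other $d-1$ columns. That squared distance has law $\chi^2_{w-d+1}$. Hence
\[
\|(I-\Pi)x\|^2\;\overset{\text{law}}=\;1+\chi^2_d\big/\chi^2_{w-d+1},
\]
with independent numerator and denominator. The triangle inequality and Fact~\ref{fact:moments} give
\[
\big(\E\|(I-\Pi)x\|^p\big)^{2/p}\le1+\frac{d+p}{w-d-p}=\frac w{w-d-p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lra}]
Let $U$ and $V$ be orthonormal bases for the ranges of $AS$ and $A_k$. They have at most $s$ and $k$
columns, respectively. Put
\[
\Pi_R=U(R^TU)^\dagger R^T,\qquad\Pi_S=V(S^TV)^\dagger S^T .
\]
Write $AS=UT$, where $T$ has full row rank. Almost surely $R^TU$ has full column rank, and then
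$(R^TUT)^\dagger=T^\dagger(R^TU)^\dagger$. Therefore $\tA^T=AS(R^TAS)^\dagger R^TA=\Pi_RA$.

We have $(I-\Pi_R)AS=0$, and the range of $\Pi_S^T$ lies in that of $S$, so $(I-\Pi_R)A\Pi_S^T=0$. Also
$(I-\Pi_S)A_k=0$. These two identities give, in turn,
\[
(A-\tA)^T=(I-\Pi_R)A=(I-\Pi_R)\,A\,(I-\Pi_S)^T=(I-\Pi_R)\,(A-A_k)\,(I-\Pi_S)^T .
\]
Conditioning on $S$ fixes $U$ and $\Pi_S$. Apply Lemma~\ref{lem:proj} first to $R$ and then to $S$:
\[
\E\|A-\tA\|_F^p\le\Big(\frac r{r-s-p}\Big)^{p/2}\E\|(I-\Pi_S)(A-A_k)\|_F^p
\le\Big(\frac r{r-s-p}\cdot\frac s{s-k-p}\Big)^{p/2}\|A-A_k\|_F^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The case $A=0$ is trivial, so scale $A$ to have trace $1$. Take $k=\lfloor s/4\rfloor$. Then
\[
\|A-A_k\|_F^2=\sum_{i>k}\lambda_i^2\le\lambda_{k+1}\le\frac1{k+1}\le\frac4s .
\]
Let $\alpha=\frac14\min\{c_1,c_2-c_1,c_3\}$ and $p\le\alpha m$, so that $p$ is at most a quarter of each
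of $s$, $r-s$ and $\ell$. Apply Lemma~\ref{lem:hutch} to $M=A-\tA$, conditionally on $S$ and $R$, and
then apply Theorem~\ref{thm:lra}:
\[
\big(\E|t-1|^p\big)^{2/p}\le\frac{5p}{\ell}\cdot\frac{4r}{3(r-s)}\cdot2\cdot\frac4s
\le\frac{C^2p}{m^2},\qquad C=8\sqrt{\frac{c_2}{c_1c_3(c_2-c_1)}} .
\]
By Markov's inequality,
\begin{equation}\label{eq:tail}
\Pr\big[|t-1|>\eps\big]\le\Big(\frac{C\sqrt p}{\eps m}\Big)^p\qquad\text{for every even }p\le\alpha m .
\end{equation}
Let $p$ be the least even integer with $p\ge L$. Since $L>\log2$, we have $p\le4L$. For $C_0$ large
enough, $m\ge p/\alpha$ and $m\ge eC\sqrt p/\eps$, so the right side of \eqref{eq:tail} is at most
$e^{-p}\le\delta$. This proves the first claim, which is the theorem of~\cite{JPWZ21}.

The second claim only needs a different $p$. Put $y=\eps^2L$. If $y<e$, then $L\le\sqrt e\,\sqrt L/\eps$
and the first claim applies after enlarging $C_0$. If $y\ge e$, let $p$ be the least even integer with
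$p\ge4L/\log y$. Since $L\ge\log y$ and $\log(e+y)\le2\log y$, we have
$p\le6L/\log y\le12L/\log(e+y)$. So $m\ge\max\{C,1/\alpha\}\,p$ for $C_0$ large enough. Using
$\log y\le\sqrt y$,
\[
\frac{C\sqrt p}{\eps m}\le\frac1{\sqrt{\eps^2p}}\le\sqrt{\frac{\log y}{4y}}\le y^{-1/4},
\]
and the right side of \eqref{eq:tail} is at most $y^{-p/4}\le\delta$.
\end{proof}

\section{Lower Bounds}\label{app:lower}

We keep the notation of Definition~\ref{def:hard}, so $N=4m+1\le5m$ and $\kappa=3m+1\le4m$. By
Fact~\ref{fact:iw}, $\E\tr(A)=1$ and
\begin{equation}\label{eq:cost}
D(\Gamma)=\E\Big[\kappa\log\det(I+W\Gamma)+\tfrac12\tr\big((A+\Gamma)^{-1}-W\big)\Big].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Padding the input with zeros reduces to $n=2m$. By averaging, we can fix the random choices of the
algorithm so that it fails on $A\sim\mu$ with probability at most $\delta$. Its queries now form a fixed
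$2m\times m$ matrix $Q$. The shifts of Lemmas~\ref{lem:flat} and~\ref{lem:spike} can both be chosen with
$\Gamma Q=0$. Since $\delta\le\frac1{16}$, Lemma~\ref{lem:shift} gives
\[
\frac L2\le\log\frac1{4\delta}\le\min\big\{2000\,\tau^2m^2,\ 8m\log(1+5\tau m)\big\}.
\]
The first term gives $m\ge\sqrt L/(64\tau)$, which is the first bound. The second bound is trivial if
$m>L$. If $m\le L$, it follows from the second term, because $5\tau m\le40L/(1-\eps)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
Let $\nu$ be the law of $A-\Gamma$. It has density $f(\cdot+\Gamma)$, so
$D(\Gamma)=D_{KL}(\mu\,\|\,\nu)\ge0$. Let $\mathcal F$ be the set of positive definite inputs on which the
algorithm fails. We may assume $\mu(\mathcal F)\le\frac14$. By Markov's inequality, the set
$\mathcal B=\{A\succ0:A\notin\mathcal F,\ \tr(A)<4\}$ then has $\mu(\mathcal B)\ge\frac12$.

For $A\in\mathcal B$, the algorithm returns the same value $t$ on $A+\Gamma$ as on $A$. Since
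$2\eps\tr(A)<8\eps=(1-\eps)\tau$,
\[
t\le(1+\eps)\tr(A)<(1-\eps)\tr(A+\Gamma).
\]
Thus $\mathcal B+\Gamma\subseteq\mathcal F$, and $\nu(\mathcal B)=\mu(\mathcal B+\Gamma)\le\mu(\mathcal F)$.
Fact~\ref{fact:kl} gives $D(\Gamma)\ge\frac12\log(1/\mu(\mathcal F))-\log2$, which is the claim.
\end{proof}

\subsection{Case 1: A Shift of Rank $m$}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Apply the inequalities $\log(1+x)\le x$ and $(1+x)^{-1}\le1-x+x^2$ to the eigenvalues of the PSD matrix
$W^{1/2}\Gamma W^{1/2}$. This gives
\[
\log\det(I+W\Gamma)\le\tr(W\Gamma),\qquad(A+\Gamma)^{-1}\preceq W-W\Gamma W+W\Gamma W\Gamma W .
\]
Substitute these in \eqref{eq:cost}. The terms linear in $\Gamma$ cancel, because
$\kappa\,\E W=\frac12\E W^2$ by Fact~\ref{fact:wick}. For the remaining term, work in an eigenbasis of $W$,
with eigenvalues $w_i$, and use the AM--GM inequality:
\[
\tr(W\Gamma W\Gamma W)=\sum_{i,j}w_i^2w_j\Gamma_{ij}^2
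\le\sum_{i,j}\frac{2w_i^3+w_j^3}3\,\Gamma_{ij}^2=\tr(W^3\Gamma^2).
\]
Hence $D(\Gamma)\le\frac{15}2N^3\tr(\Gamma^2)=\frac{15}2N^3\tau^2/m\le1000\,\tau^2m^2$.
\end{proof}

\subsection{Case 2: A Shift of Rank One}

\begin{proof}[Proof of Lemma~\ref{lem:spike}]
The trace term in \eqref{eq:cost} is at most zero, since $(A+\Gamma)^{-1}\preceq W$. Also
$\det(I+W\Gamma)=1+\tau u^TWu$. By Jensen's inequality,
$D(\Gamma)\le\kappa\log(1+\tau N)\le4m\log(1+5\tau m)$.
\end{proof}

\end{document}
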